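\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vk}{\mathbf{k}}

\title{A short proof of a Frankl--Wilson-type bound for integer vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhiiarov, Koshelev, Kupavskii and Raigorodskii recently bounded the size of a family of integer vectors of fixed composition that avoids one scalar product, and deduced a new lower bound in Borsuk's problem. Their proof expands coefficients of formal power series in a basis of Newton polynomials. We give a short proof of their theorem in full generality, by choosing a minimal nonvanishing power sum in $\Fp[z]/(z^q)$. No expansion in a basis is needed, and negative letters require no reduction. The proof also shows that the weights and the admissible indices in the bound may be computed from two different orderings of the alphabet.
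\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\ldots,n\}$. Given a finite alphabet $A\subset\Z$ and nonnegative integers $\vk=(k_a)_{a\in A}$ with sum $n\ge1$, let
\[
 V(n,\vk)=\{\vx\in A^n:\text{ each $a\in A$ occurs exactly $k_a$ times in }\vx\}.
\]
These vectors all have squared length $u=\sum_a k_aa^2$. We ask how large a family $\mathcal F\subseteq V(n,\vk)$ can be if no two of its members have scalar product $u-q$, that is, lie at distance $\sqrt{2q}$.

For $A=\{0,1\}$ this is the Erd\H os--S\'os problem on $k$-sets with a forbidden intersection size $t=k-q$. Frankl and F\"uredi~\cite{FF} solved it for fixed $k\ge2t+2$ and large $n$. When $k$ and $t$ grow linearly with $n$, the basic tool is the theorem of Frankl and Wilson~\cite{FW}, which concerns prime powers $q$. It was proved with inclusion matrices, and Alon, Babai and Suzuki~\cite{ABS} later recast that method in terms of polynomials.

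Larger alphabets entered the subject through geometry. The Frankl--Wilson theorem shows that the chromatic number of $\R^n$ is exponential, and Kahn and Kalai~\cite{KK} used it to disprove Borsuk's conjecture. Raigorodskii~\cite{R99,R00} strengthened both estimates by passing to $A=\{-1,0,1\}$. Recently, Akhiiarov, Koshelev, Kupavskii and Raigorodskii~\cite{AKKR} found a bound for every integer alphabet that can be exponentially smaller than the one given by the usual polynomial method. Among its consequences is the lower bound $(1.37+o(1))^{\sqrt n}$ in Borsuk's problem.

The only proofs of this bound known to us are the two in~\cite{AKKR}, which express one argument in polynomial and in matrix form. With $T=1+z\in\Fp[[z]]$, the functions $\vy\mapsto[z^{q-1}]T^{u-1-\ip\vx\vy}$ are first shown to be independent by evaluating this coefficient. Their span is then bounded by dividing polynomials over $\Fp[[z]]$, expanding the remainders in a Newton basis, multiplying the expansions over all coordinates and extracting a coefficient from the product. Alphabets with negative letters are reduced to the others by a translation.

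In this note we prove the same theorem without these steps. To a nonzero vector $\lambda\in\Fp^{\mathcal F}$ we attach the power sums $\sum_{\vy}\lambda_\vy T^{\ip\vv\vy}$ modulo $z^q$. A comparison of degrees shows that they do not all vanish. We take a smallest nonnegative $\vv$ for which the sum is nonzero, and the bound is read off from a single identity for that sum.

The theorem, the substitution $T=1+z$, and the products behind the weights, with their vanishing and divisibility properties, are all from~\cite{AKKR}. The choice of a minimal nonvanishing sum is modelled on the proof of the Sauer--Shelah lemma by Frankl and Pach~\cite{FP}. Linear dependencies over $\Fp$ among the columns of $(T^{\ip\vv\vy})$, and the divisibility of $T^a-T^b$, were used earlier for the Kakeya problem by Arsovski~\cite{Ars} and Dhar~\cite{Dhar}. The divisibility of Newton products in general is the subject of Bhargava's theory of $P$-orderings~\cite{Bha}. We do not rely on any result of these papers.

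Section~\ref{sec:binary} contains the one lemma we need and illustrates the argument on sets. Section~\ref{sec:general} states and proves the general bound. The whole proof is Lemma~\ref{lem:degree} together with Section~\ref{sec:proof}. Section~\ref{sec:further} records two variants that follow from the same proof.

\section{The binary case}\label{sec:binary}

We begin with the theorem of Frankl and Wilson~\cite{FW}. It serves only as a model for the general case.

\begin{theorem}[Frankl--Wilson]\label{thm:binary}
Let $q\le k\le n$, where $q$ is a power of a prime $p$ and $k<2q$. A family $\mathcal F\subseteq\binom{[n]}k$ in which no two sets meet in exactly $k-q$ points has at most $\binom n{q-1}$ members.
\end{theorem}

The following notation applies to any prime $p$ and any positive integer $q$. For an integer $d\ne0$, let $\rho_p(d)$ be the largest power of $p$ dividing $d$. Put
\[
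 R=\Fp[z]/(z^q),\qquad T=1+z.
\]
For $g\in R$ and $0\le j<q$, the coefficient of $z^j$ in $g$ is denoted by $[z^j]g$. If $N$ is a power of $p$, then $T^N-1=z^N$. In particular, $T$ is a unit of finite order in $R$.

\begin{lemma}\label{lem:degree}
Let $G\in\Fp[X]$ satisfy $G(0)\ne0$. If no exponent occurring in $G$ is a multiple of $\rho_p(q)$ that is at least $q$, then $G(T)\ne0$ in $R$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_p(q)$. If $G(T)=0$, then $G=(X-1)^qH=(X^\rho-1)^{q/\rho}H$ for some $H\in\Fp[X]$. Delete from $G$ and $H$ every term whose exponent is not a multiple of $\rho$. The equality survives, because $(X^\rho-1)^{q/\rho}$ is a polynomial in $X^\rho$. What remains of $G$ is nonzero and has degree less than $q$, yet it is divisible by a polynomial of degree $q$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Take a nonzero $\lambda\in\Fp^{\mathcal F}$ and put $g_S=\sum_{E\in\mathcal F}\lambda_ET^{|E\cap S|}$ for $S\subseteq[n]$. If $\lambda_F\ne0$, then Lemma~\ref{lem:degree} applies to $\sum_E\lambda_EX^{|E\setminus F|}$ and gives $g_{[n]\setminus F}\ne0$. Choose an inclusion-minimal $S$ with $g_S\ne0$. Then
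\[
 g_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}g_{S'}
 =\sum_E\lambda_E\prod_{r\in S}\bigl(T^{|E\cap\{r\}|}-1\bigr)
 =z^{|S|}\sum_{E\supseteq S}\lambda_E ,
\]
so $|S|<q$ and $\sum_{E\supseteq S}\lambda_E\ne0$. Hence the inclusion matrix with rows $E\in\mathcal F$ and columns $S$, $|S|<q$, has independent rows over $\Fp$, and therefore over $\mathbb Q$. Its rational rank is at most $\binom n{q-1}$, since the columns of the $(q-1)$-sets containing $S$ add up to $\binom{k-|S|}{q-1-|S|}$ times the column of $S$.
\end{proof}

\section{Integer vectors of fixed composition}\label{sec:general}

Now $p$ is any prime and $q$ is any positive integer. The idea of using a prime power factor of $q$ when $q$ itself is not a prime power is credited in~\cite{AKKR} to Frankl and Singhi~\cite{FS}.

\subsection{Statement of the general bound}

List the letters of $A$ in any order as $a_0,\ldots,a_{s-1}$. The \emph{weight} of an index $0\le j<s$ and that of a word $I=(i_1,\ldots,i_n)\in\{0,\ldots,s-1\}^n$ are
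\[
 w_j=\min_{j\le h<s}\ \sum_{0\le i<j}\rho_p(a_h-a_i),
 \qquad W(I)=w_{i_1}+\cdots+w_{i_n}.
\]
Thus $w_0=0$. The set of \emph{admissible} words is
\[
 \mathcal I=\bigl\{I\in\{0,\ldots,s-1\}^n:\ 
 \#\{r:i_r\ge h\}\le k_{a_h}+\cdots+k_{a_{s-1}}\text{ for }1\le h<s\bigr\}.
\]
We abbreviate $\max\{t,0\}$ to $(t)_+$.

\begin{theorem}[{\cite[Theorem~3.2]{AKKR}}]\label{thm:general}
Let $\mathcal F\subseteq V(n,\vk)$. Suppose that $\ip\vx\vy>u-q-\rho_p(q)$ and $\ip\vx\vy\ne u-q$ for all $\vx,\vy\in\mathcal F$. Then
\begin{equation}\label{eq:bound}
 |\mathcal F|\le\sum_{I\in\mathcal I}(q-W(I))_+
 \le\sum_{I\in\{0,\ldots,s-1\}^n}(q-W(I))_+ .
\end{equation}
\end{theorem}

The second inequality is trivial. The numerical applications in~\cite{AKKR} mostly use the following form of the bound.

\begin{corollary}[{\cite[Corollary~3.3]{AKKR}}]
In the setting of Theorem~\ref{thm:general}, every $\tau\in(0,1]$ satisfies
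\[
 |\mathcal F|\le q\tau^{-q}(\tau^{w_0}+\cdots+\tau^{w_{s-1}})^n .
\]
\end{corollary}

\begin{proof}
Add the inequalities $(q-W(I))_+\le q\tau^{W(I)-q}$ over all words $I$.
\end{proof}

\subsection{Proof of the general bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\lambda\in\Fp^{\mathcal F}$ and $\vv\in\Z^n$, put
\[
 g_\vv=\sum_{\vy\in\mathcal F}\lambda_\vy T^{\ip\vv\vy}\in R .
\]
The coefficients $[z^j]g_I$ with $I\in\mathcal I$ and $W(I)\le j<q$ are linear forms in $\lambda$, and there are $\sum_{I\in\mathcal I}(q-W(I))_+$ of them. It is therefore enough to show that they cannot all vanish when $\lambda\ne0$.

Let $\lambda_\vx\ne0$. Since $u-\ip\vx\vy=\frac12\|\vx-\vy\|^2$, the sum $G=\sum_\vy\lambda_\vy X^{u-\ip\vx\vy}$ is a polynomial with constant term $\lambda_\vx$. Its exponents are less than $q+\rho_p(q)$ and differ from $q$, so Lemma~\ref{lem:degree} gives $T^ug_{-\vx}=G(T)\ne0$.

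Adding multiples of the order of $T$ to the coordinates of $-\vx$, we find that $g_I\ne0$ for some $I=(i_1,\ldots,i_n)\in\Z_{\ge0}^n$. Choose such an $I$ with the smallest coordinate sum. Then, setting $a_i=0$ for $i\ge s$, we have
\begin{equation}\label{eq:key}
 g_I=\sum_{\vy\in\mathcal F}\lambda_\vy\prod_{r=1}^n\ \prod_{0\le i<i_r}\bigl(T^{y_r}-T^{a_i}\bigr).
\end{equation}
Indeed, opening the brackets gives $g_I$ plus $R$-multiples of sums $g_J$ in which $J\in\Z_{\ge0}^n$ has a smaller coordinate sum, and these $g_J$ are zero.

The right side of~\eqref{eq:key} has at least one nonzero summand. Consider any such summand, and write its $\vy$ as $(a_{h_1},\ldots,a_{h_n})$ with $0\le h_r<s$. Then $i_r\le h_r$ for all $r$, since otherwise the factor with $i=h_r$ would vanish. Exactly $k_{a_h}+\cdots+k_{a_{s-1}}$ of the numbers $h_r$ are at least $h$, so $I\in\mathcal I$. Next, for $i<i_r$ and $\rho=\rho_p(a_{h_r}-a_i)$, the factor $T^{a_{h_r}}-T^{a_i}$ is divisible by $T^\rho-1=z^\rho$. By the definition of $w_{i_r}$, the $r$th inner product is divisible by $z^{w_{i_r}}$, and so the summand is divisible by $z^{W(I)}$. Thus $g_I$ is a nonzero multiple of $z^{W(I)}$, and $[z^j]g_I\ne0$ for some $W(I)\le j<q$.
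\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{Several forbidden scalar products}

The hypotheses on scalar products were used only to apply Lemma~\ref{lem:degree}. Hence~\eqref{eq:bound} holds whenever
\[
 u-\ip\vx\vy\notin\{q,\ q+\rho_p(q),\ q+2\rho_p(q),\ \ldots\}
 \qquad(\vx,\vy\in\mathcal F).
\]
This one condition also covers the modular version noted at the end of~\cite[Section~3.2]{AKKR} and the bound for several forbidden distances in~\cite[Theorem~5.2]{AKKR}.

\subsection{Two orderings of the alphabet}

In~\cite{AKKR}, one ordering of $A$ fixes the Newton basis, and with it both $W$ and $\mathcal I$. An ordering that gives large weights need not give few admissible words. Our proof fixes no basis, so the two choices can be made separately.

\begin{theorem}\label{thm:two}
The bound~\eqref{eq:bound} remains true if $W$ is computed from one ordering of $A$ and $\mathcal I$ from another.
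\end{theorem}

\begin{proof}
The sums $g_\vv$ and the minimal word $I$ in Section~\ref{sec:proof} do not depend on an ordering, and~\eqref{eq:key} holds for every ordering. Using the first ordering in~\eqref{eq:key} shows that $z^{W(I)}$ divides $g_I$. Using the second shows that $I\in\mathcal I$. The count of linear forms is as before.
\end{proof}

For example, let $A=\{-1,0,1\}$, $p=2$, $1\le k_0<k_{-1}\le k_1$ and $q>3k_0+3$. Take the weights $0,1,3$ from the ordering $(1,0,-1)$, and the admissible words from $(1,-1,0)$. Sorting the words by their numbers $m_1$ of ones and $m_2$ of twos, we obtain
\[
 |\mathcal F|\le\sum_{\substack{m_2\le k_0\\ m_1+m_2\le k_0+k_{-1}}}
 \frac{n!}{m_1!\,m_2!\,(n-m_1-m_2)!}\,(q-m_1-3m_2)_+ .
\]
This is strictly smaller than the bound of Theorem~\ref{thm:general} for each of the six single orderings. Indeed, each of them admits all the words counted here. If the letter $0$ comes last, the weights are only $0,1,2$, and the words with $(m_1,m_2)=(0,1)$ contribute more. Otherwise the weights are $0,1,3$, but the words with $(m_1,m_2)=(0,k_0+1)$ are also admissible and contribute a positive amount. We do not claim that Theorem~\ref{thm:two} improves the numerical constants in the geometric applications of~\cite{AKKR}.

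\paragraph*{AI usage.}
The proof and the text of this note were produced by an AI model.

\end{document}
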